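# A short proof that the Fredholm property of groupoids is local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côme proved that a locally compact groupoid with a dense open pair orbit is Fredholm if and only if its reductions to a family of open sets are Fredholm, provided that the saturations of these sets cover the unit space. His proof uses Renault's equivalence theorem, Rieffel induction, primitive spectra and exhaustive families of representations. We prove the theorem directly from the definition, using none of these. The main tool is that $1-ab$ is invertible if and only if $1-ba$ is. The proof covers non-Hausdorff groupoids and does not need second countability.

## 1. Introduction

### Setting

Let $G\rightrightarrows X$ be a topological groupoid with domain and range maps $d,r$. We assume that $X$ is Hausdorff and that $G$ is locally compact and locally Hausdorff, meaning that every point has a compact Hausdorff neighbourhood. We fix a continuous right-invariant Haar system $(\lambda_x)_{x\in X}$. Here $\lambda_x$ is a Radon measure with full support on $G_x=d^{-1}(x)$, and we write $\lambda_x(f)=\int f\,d\lambda_x$.

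As usual, $C_c(G)$ is the span of the spaces $C_c(O)$, where $O\subset G$ is open and Hausdorff and functions are extended by zero. It is a $*$-algebra under
$$
(ff')(g)=\int f(gh^{-1})f'(h)\,d\lambda_{d(g)}(h),\qquad f^*(g)=\overline{f(g^{-1})}.
$$
Pointwise products are written with a dot. The regular representation $\pi_x$ is left convolution on $L^2(G_x,\lambda_x)$. It satisfies
$$
\|\pi_x(f)\|\le\|f\|_I:=\sup_{y\in X}\max\{\lambda_y(|f|),\lambda_y(|f^*|)\}<\infty .
$$
If $x$ and $y$ lie in the same orbit, right translation makes $\pi_x$ and $\pi_y$ unitarily equivalent. The algebra $C_r^*(G)$ is the completion of $C_c(G)$ in the norm $\sup_x\|\pi_x(f)\|$. These basic facts [Re, KS] are all that we assume about groupoid algebras.

For an open set $U\subset X$, the *reduction* $G|_U=d^{-1}(U)\cap r^{-1}(U)$ carries the restricted Haar system. The *saturation* of $U$ is $G\cdot U=r(d^{-1}(U))$.

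**Definition** ([CNQ, C]). The groupoid $G$ is *Fredholm* if the following three conditions hold.

- **(F1)** There is an open dense orbit $V\subset X$ such that $G|_V$ is the pair groupoid $V\times V$.
- **(F2)** The vector representation $\pi_0$, that is, $\pi_x$ for any $x\in V$, is injective on $C_r^*(G)$.
- **(F3)** For every $a\in C_r^*(G)$, the operator $1+\pi_0(a)$ is Fredholm if and only if $1+\pi_x(a)$ is invertible for all $x\in X\setminus V$.

The orbit $V$ is unique, since two open dense sets meet.

**Theorem 1.** *Suppose that $G$ satisfies* (F1). *Let $(U_i)_{i\in I}$ be nonempty open subsets of $X$ whose saturations cover $X$. Then $G$ is Fredholm if and only if every $G|_{U_i}$ is Fredholm.*

### Previous work

Fredholm groupoids were introduced by Carvalho, Nistor and Qiao [CNQ]. Their work builds on that of Roch [Ro], Exel [E] and Nistor–Prudhon [NP] on families of representations that detect invertibility. Fredholm criteria for certain glued action groupoids, under amenability hypotheses, appear in [CCQ].

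For second countable $G$, Theorem 1 is the main theorem of Côme [C]. His is the only earlier proof I know of. It has four stages.

1. Renault's equivalence theorem (see [MRW, MW, SW]), in a version for reduced algebras of non-Hausdorff groupoids, gives a Morita equivalence between $C_r^*(G|_U)$ and an ideal of $C_r^*(G)$.
2. Rieffel induction [Ri] then embeds $\operatorname{Prim}C_r^*(G|_U)$ in $\operatorname{Prim}C_r^*(G)$. It preserves weak containment, and one shows that it sends regular representations to regular representations.
3. The images of these embeddings are shown to cover $\operatorname{Prim}C_r^*(G)$.
4. The Fredholm property is translated into a statement about primitive spectra by a characterization from [CNQ]. This rests on a theorem of [NP]: a family of representations of a separable $C^*$-algebra that detects invertibility is exhaustive, that is, the supports of its members cover the primitive spectrum. That theorem fails without separability.

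### What is new

The proof below dispenses with all four stages. It uses no Hilbert modules, induced or irreducible representations, or primitive ideals.

The new ingredient is Proposition 2, whose idea is as follows. Take a positive element whose images at all points outside $V$ are invertible. Make it invertible by adding finitely many positive terms $uu^*$, where each $u$ is supported on arrows starting in a single $U_i$. Then remove these terms one at a time. Interchanging $u$ and $u^*$ turns each removal into a question about $G|_{U_i}$, which the hypothesis answers. This interchange is the Birman–Schwinger device from spectral theory [B, S].

The only analysis on the groupoid is an approximation, Lemma 3. It is a simple case of the known approximate identity construction of [Re], [MRW] and [MW, §6], which is itself one step in the proof of the equivalence theorem. We prove it in full.

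The argument also gives slightly more than [C]. Second countability is not needed, and condition (F2) turns out to follow from (F1) and (F3).

## 2. An invertibility criterion

We use three textbook facts about $C^*$-algebras [M].

- The range of a unital $*$-homomorphism is a $C^*$-subalgebra, and hence is closed under taking inverses.
- A positive element with no nonzero spectrum is zero.
- If $0\le a\le b$ and $a$ is invertible, then so is $b$.

We also use Jacobson's lemma: in a unital ring,
$$
1-ab\ \text{ is invertible}\iff 1-ba\ \text{ is invertible}. \tag{1}
$$
Indeed, $1+b(1-ab)^{-1}a$ is an inverse of $1-ba$.

Let $A$ be a $C^*$-algebra, and let $\tilde A=\mathbb C1\oplus A$ be $A$ with a new unit adjoined. Let $q$ and $\pi_x$, for $x$ in an arbitrary set $F$, be unital $*$-homomorphisms from $\tilde A$ to unital (possibly zero) $C^*$-algebras. Call $t\in1+A$ *good* if
$$
q(t)\text{ is invertible}\iff \pi_x(t)\text{ is invertible for all }x\in F .
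$$

**Proposition 2.** *Let $E\subset A$ be a set such that $\{uu^*:u\in E\}$ spans a dense subspace of $A$. Suppose that $1+u^*su$ is good for all $u\in E$ and $s\in\tilde A$. Then $A\cap\ker q\subset\ker\pi_x$ for all $x\in F$, and every element of $1+A$ is good.*

*Proof.* **Kernels.** Let $a\in A\cap\ker q$, $u\in E$ and $x\in F$. For every $z\in\mathbb C$, the element $1+zu^*a^*au$ is good and its image under $q$ is $1$. Hence $1+z\,\pi_x(au)^*\pi_x(au)$ is invertible for every $z$, which forces $\pi_x(au)=0$. Thus $\pi_x(auu^*)=0$ for all $u\in E$. By density $\pi_x(aa^*)=0$, so $\pi_x(a)=0$.

**The implication $\Rightarrow$.** Let $t\in1+A$ with $q(t)$ invertible. Choose $s\in\tilde A$ with $q(s)=q(t)^{-1}$. Replacing $s$ by $1+(1-t)s$, which has the same image under $q$, we may assume that $s\in1+A$. Then $st-1$ and $ts-1$ lie in $A\cap\ker q$. By the first step,
$$
\rho(s)\text{ is the inverse of }\rho(t)\quad\text{for every }\rho\in\{q\}\cup\{\pi_x:x\in F\}. \tag{2}
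$$

**The implication $\Leftarrow$.** Let $t\in1+A$ with $\pi_x(t)$ invertible for all $x\in F$. It suffices to show that $q(t^*t)$ and $q(tt^*)$ are invertible, so we may assume that $t\ge0$.

By density, and after taking self-adjoint parts, there are $u_1,\dots,u_n\in E$ and real numbers $c_1,\dots,c_n$ with
$$
\Big\|1-t-\sum_{j=1}^n c_ju_ju_j^*\Big\|<1 .
$$
Hence $t+\sum_jc_ju_ju_j^*$ is positive and invertible. Put
$$
t_k=t+\sum_{j=1}^k|c_j|\,u_ju_j^*\qquad(0\le k\le n).
$$
Then $t_n\ge t+\sum_jc_ju_ju_j^*$, so $t_n$ and $q(t_n)$ are invertible. Also $t_k\ge t\ge0$, so $\pi_x(t_k)$ is invertible for all $k$ and all $x\in F$.

Suppose that $q(t_k)$ is invertible for some $k\ge1$. Choose $s$ as in (2) for $t_k$, and write $u=u_k$ and $c=|c_k|$. For each $\rho$ in (2) we have $\rho(s)\rho(t_{k-1})=\rho(1-c\,suu^*)$. By (1),
$$
\rho(t_{k-1})\text{ is invertible}\iff\rho(1-c\,u^*su)\text{ is invertible}.
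$$
For every $\rho=\pi_x$ the left side holds, and hence so does the right side. Since $1-c\,u^*su$ is good, the right side also holds for $\rho=q$. Therefore $q(t_{k-1})$ is invertible. By descending induction, $q(t_0)=q(t)$ is invertible. ∎

## 3. An approximation

Let $(U_i)_{i\in I}$ be open subsets of $X$ whose saturations cover $X$. Let $E_i$ be the vector space of those $u\in C_c(G)$ that vanish outside $d^{-1}(C)$ for some compact $C\subset U_i$. By the convolution formula, $E_i$ is a left ideal of $C_c(G)$. Put $E=\bigcup_iE_i$.

**Lemma 3.** *The span $J$ of $\{uu^*:u\in E\}$ is dense in $C_c(G)$ for $\|\cdot\|_I$, and hence is dense in $C_r^*(G)$.*

*Proof.* By polarization, $uv^*\in J$ whenever $u,v$ lie in the same $E_i$. So $J$ is a left ideal of $C_c(G)$. It is also stable under multiplication by $\varphi\circ d$ for continuous $\varphi:X\to\mathbb R$, because
$$
(\varphi\circ d)\cdot(uv^*)=u\big((\varphi\circ r)\cdot v\big)^* .
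$$

It suffices to approximate $f\in C_c(O)$, where $O$ is open and Hausdorff. Let $K$ be the compact support of $f$ in $O$. Fix a nonnegative $\chi\in C_c(O)$ with $\chi>1$ on $K$, and let $\varepsilon>0$.

**Uniform continuity.** We claim that there is an open set $N\subset G$ containing $X$ such that
$$
|f(gh^{-1})-f(g)|\le\varepsilon\chi(g)\qquad\text{for all }h\in N,\ g\in G_{d(h)}. \tag{3}
$$
The composable pairs $(k,h)$ form a closed subset of $K\times G$, since $X$ is Hausdorff. On this subset the condition
$$
\chi(kh)>1\quad\text{and}\quad|f(kh)-f(k)|<\varepsilon \tag{4}
$$
is open, because $f$ is continuous on the open set $\{\chi>1\}$. So the pairs that violate (4) form a closed subset of $K\times G$. Its projection $Z\subset G$ is closed because $K$ is compact, and $Z$ does not meet $X$.

Take $N=G\setminus(Z\cup Z^{-1})$. If $g\in K$, then (3) follows from (4) for the pair $(g,h^{-1})$. If $gh^{-1}\in K$, it follows from (4) for the pair $(gh^{-1},h)$. Otherwise the left side of (3) is zero.

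**A mollifier in $J$.** Given $x\in X$, the covering hypothesis provides $i\in I$ and $\gamma\in G$ with $r(\gamma)=x$ and $d(\gamma)\in U_i$. Since $\gamma\gamma^{-1}\in N$, there is a Hausdorff open set $W\ni\gamma$ with $d(W)\subset U_i$ and $WW^{-1}\subset N$. Choose a nonnegative $u\in C_c(W)\subset E_i$ with $u(\gamma)>0$.

The function $e_x=uu^*\in J$ is nonnegative and vanishes outside $N$. By Fubini's theorem and right invariance,
$$
\lambda_x(e_x)=\int\lambda_{r(h)}(u)\,u(h^{-1})\,d\lambda_x(h)>0,
$$
since the integrand is positive near $h=\gamma^{-1}$.

By continuity of the Haar system and compactness of $d(K)$, there is a finite sum $e'$ of the functions $e_x$ such that $m(y)=\lambda_y(e')$ is at least some $\delta>0$ on $d(K)$. Define
$$
e(h)=\frac{e'(h)}{\max\{m(d(h)),\delta\}} .
$$
Then $e\in J$ is nonnegative and vanishes outside $N$. Moreover $\lambda_y(e)\le1$ for all $y$, with equality for $y\in d(K)$.

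**Conclusion.** We have $f(g)=f(g)\lambda_{d(g)}(e)$ for every $g\in G$. So (3) gives
$$
|(fe)(g)-f(g)|\le\int|f(gh^{-1})-f(g)|\,e(h)\,d\lambda_{d(g)}(h)\le\varepsilon\chi(g).
$$
Thus $fe\in J$ and $\|fe-f\|_I\le\varepsilon\|\chi\|_I$, where $\chi$ does not depend on $\varepsilon$. ∎

## 4. Proof of Theorem 1

Put $A=C_r^*(G)$ and $F=X\setminus V$, and extend the regular representations unitally to $\tilde A$. Let $q$ be $\pi_0$ followed by the quotient map onto the Calkin algebra. By Atkinson's theorem, $q(t)$ is invertible exactly when $\pi_0(t)$ is Fredholm. So (F3) says that every element of $1+A$ is good.

**Reductions.** Let $U\subset X$ be open and nonempty. Then $G|_U$ satisfies (F1), with open dense orbit $V\cap U$. Write $\pi_x^U$ for its regular representations.

For $b\in C_c(G|_U)$, the integral kernel $b(gh^{-1})$ of $\pi_x(b)$ vanishes unless $r(g),r(h)\in U$. Splitting $G_x$ according to whether the range lies in $U$, we obtain
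$$
\pi_x(b)=\pi_x^U(b)\oplus0\quad(x\in U),\qquad\qquad\pi_x(b)=0\quad(x\notin G\cdot U). \tag{5}
$$
Every remaining $\pi_x$ is unitarily equivalent to $\pi_y$ for some $y\in U$ in the orbit of $x$. Hence the inclusion $C_c(G|_U)\subset C_c(G)$ is isometric for the reduced norms. So $C_r^*(G|_U)$ is a $C^*$-subalgebra of $A$, and (5) holds on it by continuity.

Let $b\in C_r^*(G|_U)$, and compute both vector representations at one point of $V\cap U$. By (5):

- $1+\pi_0(b)$ is Fredholm if and only if $1+\pi_0^U(b)$ is Fredholm.
- $1+\pi_x(b)$ is invertible for all $x\in F$ if and only if $1+\pi_x^U(b)$ is invertible for all $x\in F\cap U$.

Therefore
$$
G|_U\text{ satisfies (F3)}\iff\text{every element of }1+C_r^*(G|_U)\text{ is good}. \tag{6}
$$

**Only if.** If $G$ is Fredholm, then each $G|_{U_i}$ satisfies (F2) by (5) and (F3) by (6).

**If.** Suppose that each $G|_{U_i}$ satisfies (F3). We first check that
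$$
u^*su\in C_r^*(G|_{U_i})\qquad\text{for all }u\in E_i,\ s\in\tilde A. \tag{7}
$$
By continuity we may take $s\in\mathbb C1+C_c(G)$. Let $u$ vanish outside $d^{-1}(C)$, with $C\subset U_i$ compact. Then $u^*su\in C_c(G)$ vanishes outside $d^{-1}(C)\cap r^{-1}(C)$. Choose $\varphi\in C_c(U_i)$ equal to $1$ on $C$. Multiplication by $(\varphi\circ r)\cdot(\varphi\circ d)$ fixes $u^*su$ and maps each $C_c(O)$ into $C_c(O\cap G|_{U_i})$. This proves (7).

By (6), (7) and Lemma 3, Proposition 2 applies to $E=\bigcup_iE_i$. So every element of $1+A$ is good, which is (F3) for $G$.

Finally, let $a\in A$ with $\pi_0(a)=0$. Then $\pi_x(a)=0$ for $x\in V$ by unitary equivalence, and for $x\in F$ by the kernel statement of Proposition 2. Hence $a=0$, which is (F2). ∎

## 5. Remarks

1. The "if" direction used only (F3) for the reductions. Taking the single open set $U=X$ shows that (F1) and (F3) imply (F2).

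2. The covering of the primitive spectrum in stage 3 of Côme's proof was not needed, but it also follows from Lemma 3, for both the full and the reduced algebra. A closed two-sided ideal that contains every $C_c(G|_{U_i})$ contains $u^*u$, and hence $u$ and $uu^*$, for all $u\in E$. It is therefore the whole algebra. So the sets $\{P: C_c(G|_{U_i})\not\subset P\}$ cover the primitive spectrum. In [C] these sets are identified with the images of the induction maps. We neither use nor reprove that identification.
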